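# Load Balancing with a Few Bits per Job

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalable load balancing schemes are usually compared by the number of messages they exchange per job. A message may, however, carry a server identity, a queue length or a time stamp, and even its absence is informative. We count bits instead. We ask how small the mean waiting time can be in a many-server system with load $\lambda$ when the dispatcher learns $b$ nats per job, over all policies and with unlimited memory.

For exponential service requirements we show that the optimal trade-off is given by an explicit convex program, up to $\log(1/\lambda)$ nats per job. For every fixed $b>0$ the optimal mean waiting time is $\log^*\frac1{1-\lambda}+O(1)$, where $\log^*$ is the iterated logarithm. By comparison, JSQ(2) uses one bit per job and yields about $\log_2\frac1{1-\lambda}$. The threshold for a vanishing waiting time is exactly $-\log(1-e^{-(1-\lambda)/\lambda})$ nats per job.

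For general service requirements and feedback on workloads, we determine the entire trade-off in the heavy-traffic limit. In the ultra-low feedback regime the optimal mean waiting time is asymptotically $\kappa\sigma/\sqrt b$. Here $\sigma$ is the standard deviation of the service requirement, and $\kappa\approx1.946$ is given by the first zero of the Airy function.

## 1 Introduction

*Background and motivation.* We determine how much information a dispatcher needs to keep waiting times low in a large system of parallel servers. There are $N$ identical servers with their own queues, jobs arrive at rate $\lambda N$, and each job must be assigned on arrival. Random and round-robin assignment use no feedback and give a mean waiting time of order $1/(1-\lambda)$. The Join-the-Shortest-Queue (JSQ) policy eliminates waiting as $N\to\infty$, but consults all the queue lengths.

Many schemes lie between these extremes. Under JSQ($d$) a job joins the shortest of $d$ sampled queues, and the mean waiting time drops to order $\log\frac1{1-\lambda}$ [22, 27]. Under Join-the-Idle-Queue (JIQ) the servers announce when they are idle, and waiting vanishes with one message per job [20, 25]. Van der Boor, Borst and Van Leeuwaarden [5] combined occasional queue reports with memory at the dispatcher. They showed that any positive report rate gives queue lengths of order $\log\frac1{1-\lambda}$ on fluid scale. In a sequel [6] they point out that the best performance achievable with a sparse communication budget is largely unknown.

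These schemes are commonly compared by counting messages, but messages differ greatly in content. A JIQ message identifies one of $N$ servers, which takes $\log_2N$ bits. JSQ(2) exchanges four messages per job but uses a single bit, namely which of two queues is shorter. Information can also be placed in the timing of a message or in its absence, which is how [7] achieves vanishing waiting with fewer than one message per job. A limit that does not depend on the protocol must be stated in terms of information.

*Feedback measured in bits.* We let the dispatcher ask arbitrary yes/no questions about the servers, give it unlimited memory, and charge it only for the number of answers. Every non-anticipating policy can be implemented in this way, so our lower bounds apply to push-based and pull-based schemes alike. They rest on an entropy balance: service completions create uncertainty about the queues, and only feedback or idleness can remove it. The bounds are matched by schemes of the following form.

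**Algorithm 1 (Basic token scheme).** *Time is divided into short slots. At the start of a slot each server issues a token, with a probability determined by a local upper bound on its queue length. The set of tokens is conveyed to the dispatcher in compressed form. Each job that arrives during the slot uses one token and is sent to the server that issued it. Unused tokens expire.*

With suitable token probabilities, an arbitrarily small fraction of a bit per job reduces the heavy-traffic waiting time to an iterated logarithm. We prove that no policy does better.

*Discussion of additional related work.* Gamarnik, Tsitsiklis and Zubeldia [9, 10] determine which combinations of memory and message rate allow vanishing delay, with a lower bound for symmetric policies with logarithmic memory. The sequel [6] finds the optimal throughput of dispatcher-driven schemes under a strict queue limit. Mendelson and Kuang [21] track queue lengths within an error $x$ using a message rate of order $1/x^2$. You [28] compares several kinds of routing information in critically loaded systems. None of these papers constrains the information rate, and to our knowledge the trade-off studied here has not been determined before. In the balls-and-bins setting, bits of memory are studied in [1] and binary queries in [19], and an iterated logarithm appears in [16] as a number of communication rounds.

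Our entropy arguments follow the tradition of control under data-rate constraints [15, 26], where explicit solutions are known mainly for linear systems. A general characterization by directed information, as an optimization over the whole time horizon, is given in [4]. Our threshold for vanishing waiting has the same form as Gallager's bound on protocol information [8]. The gap $\log(1/\lambda)$ is the timing capacity per packet of an exponential server [2].

The constructions use channel simulation [11, 17], adaptive polling [12] and the backward channel of rate-distortion theory. Letting a real system follow independent virtual copies is an idea also used for restless bandits [13]. The link between mutual information and Fisher information for weak signals is classical [24].

*Organization of the paper.* Section 2 gives an overview of the results, and Section 3 contains the formal model and preliminaries. Section 4 treats exponential service requirements with feedback on queue lengths. Section 5 treats general service requirements with feedback on workloads, as well as the ultra-low feedback regime. Section 6 concludes, and the longer proofs are in the appendices.

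## 2 Key findings and contributions

Logarithms are natural, so one binary answer costs $\log2$ nats. Let $W^*(\lambda,b)$ be the smallest mean waiting time achievable with $b$ nats per job as $N\to\infty$. Service requirements are exponential, and the feedback may concern the past and present queue lengths.

### 2.1 Delay as a function of information

*The optimal trade-off.* Let $\pi$ be the queue length distribution at an arbitrary server, and $\nu$ the distribution found by an arriving job. Without feedback and without memory the two coincide. We show that making them differ costs at least $D(\nu\|\pi)-\log(1/\lambda)$ nats per job, where $D$ is relative entropy, and that $D(\nu\|\pi)$ nats suffice (Theorem 1). The achieving scheme keeps no queue estimates at the dispatcher, so such estimates can save at most $\log(1/\lambda)$ nats per job.

*Heavy traffic.* For every fixed $b>0$,
$$W^*(\lambda,b)=\log^*\frac1{1-\lambda}+O(1)\qquad(\lambda\uparrow1),$$
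by Theorem 2. The logarithmic growth under JSQ($d$) and under the asynchronous scheme of [5] is thus far from optimal. At the same time, no fixed number of bits keeps the waiting time bounded. This law does not require a central observer: it is attained with questions that only take the logical OR of bits computed by individual servers (Proposition 2).

*Vanishing waiting time.* The threshold for vanishing waiting is
$$b_0(\lambda)=-\log\bigl(1-e^{-(1-\lambda)/\lambda}\bigr)$$
nats per job, for every $\lambda<1$ (Theorem 3). This is about 1.52 bits at $\lambda=0.7$ and 6.64 bits at $\lambda=0.99$, regardless of the size of the system.

### 2.2 Queue lengths or workloads?

If the servers know their workloads, they can warn the dispatcher before they run out of work, and the iterated logarithm disappears. For a general service requirement $S$ with a finite moment of order above two, the optimal mean waiting time converges as $\lambda\uparrow1$ to
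$$\Phi(b)=\inf\{\mathbb EZ:\ Z\ge0\text{ independent of }S,\ I(S;S+Z)\le b\},$$
where $I$ is mutual information (Theorem 4).

When $(1-\lambda)^2\ll b\ll1$, the optimum under workload feedback is $(\kappa\sigma+o(1))/\sqrt b$. Under queue-length feedback it is
$$W^*(\lambda,b)=\log^*\frac1{1-\lambda}+\frac{\kappa+o(1)}{\sqrt b}.$$
Both statements are in Theorem 5. Here $\kappa=(2\zeta/3)^{3/2}\approx1.946$, and $-\zeta\approx-2.338$ is the largest zero of the Airy function $\mathrm{Ai}$.

## 3 Notation and preliminaries

Jobs arrive at the epochs $a_1<a_2<\cdots$ of a Poisson process of rate $\lambda N$, with $0<\lambda<1$. Their service requirements $S_1,S_2,\dots$ are independent copies of $S$, with $\mathbb ES=1$ and $\mathbb ES^2<\infty$, and are independent of the arrivals. The servers are initially empty and work in FCFS order at unit speed. We write $Q_i(t)$ and $V_i(t)$ for the queue length and workload of server $i$, and $W_j$ for the waiting time of job $j$. Throughout,
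$$s=(1-\lambda)/\lambda,$$
and $\log^*x$ is the number of times the logarithm must be applied to $x$ to obtain a value of at most 1.

*Policies.* The dispatcher and the servers share a random seed, independent of the arrivals and service requirements. At time $a_n$ the dispatcher asks finitely many yes/no questions, one after another, and then assigns job $n$. The decision to ask another question, and the assignment itself, are measurable functions of the seed, of $a_1,\dots,a_n$ and of all the answers so far. Each answer is a measurable function of the same data and of

- all departure epochs up to time $a_n$, under *queue-length feedback*;
- the requirements $S_1,\dots,S_{n-1}$, under *workload feedback*.

The former is a special case of the latter. Any prefix-free message is a sequence of answers. Since the dispatcher acts only at arrivals, feedback sent at other times can be postponed to the next arrival.

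Let $B_n$ be the number of answers used for the first $n$ jobs. The *overhead* and the *mean waiting time* of a policy are
$$\log2\cdot\limsup_{n\to\infty}\frac{\mathbb EB_n}n\qquad\text{and}\qquad W=\limsup_{n\to\infty}\frac1n\sum_{j\le n}\mathbb EW_j .$$
Let $W_N^*(\lambda,b)$ be the infimum of $W$ over policies with overhead at most $b$, for exponential $S$ and queue-length feedback. Put $W^*=\limsup_{N}W^*_N$. Define $\widehat W^*_N$ and $\widehat W^*$ in the same way for general $S$ and workload feedback. All our lower bounds hold for every $N$.

In the lower bounds, $\mathcal G$ is the $\sigma$-field generated by the seed and the entire arrival process. The $\sigma$-field $\mathcal F_t$ is generated by $\mathcal G$ and the answers up to time $t$.

**Lemma 1.** *If $W<\infty$, then $\mathbb E\sum_iV_i(a_n)=O(\sqrt n)$. The expected total idle time of the servers during $[0,a_n]$ is $sn+O(\sqrt n)$.*

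*Proof.* Discard all jobs after the $n$-th. The area under the total workload is then $\sum_{j\le n}(S_jW_j+S_j^2/2)$, and it is at least $\sum_iV_i(a_n)^2/2$. Since $S_j$ is independent of $W_j$, the area has mean $O(n)$, which gives the first claim. The total idle time equals $Na_n-\sum_{j\le n}S_j+\sum_iV_i(a_n)$. ∎

*Information measures.* We write $H$ for entropy and $h$ for differential entropy. The first three facts below are standard [23].

**(I1)** Given what the dispatcher already knows, a string of answers has entropy at most $\log2$ times its expected length.

**(I2)** For $Y$ independent of $S$, the quantity $I(S;S+Y)$ is convex and weakly lower semicontinuous in the law of $Y$.

**(I3)** $I(X;Y)\ge\mathbb Ef(X,Y)-\mathbb E\log\int e^{f(x,Y)}\,\mathbb P(X\in dx)$ whenever both terms on the right are finite.

**(I4)** (Li and El Gamal [17, Theorem 1 and Section III].) Let $(X,Y)$ take values in Polish spaces and have mutual information $I<\infty$ bits. Using common randomness independent of $X$, an encoder that observes $X$ can send a prefix-free message of expected length at most $I+\log_2(I+1)+5$, from which encoder and decoder both obtain a variable that has, jointly with $X$, the law of $Y$.

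The constant $\kappa$ enters through the next lemma.

**Lemma 2.** *(a) Suppose $Z\ge0$ satisfies $\mathbb E[g'(Z)-g(Z)^2/2]\le c$ for all $g\in C_c^\infty(\mathbb R)$. Then $\mathbb EZ\ge\kappa/\sqrt c$.*

*(b) For every $\eta>0$ there is a nonnegative $\psi\in C_c^\infty(0,\infty)$ with $\int\psi^2=1$, $2\int\psi'^2<1$ and $\int x\psi^2<\kappa+\eta$.*

*Proof.* Optimizing over multiples of $g$ gives $(\mathbb Eg'(Z))^2\le2c\,\mathbb Eg(Z)^2$. By [14, Theorem 4.2], this implies that $Z$ has an absolutely continuous density $p$ on $\mathbb R$ with $\int p'^2/p\le2c$. Hence $\psi=\sqrt p$ satisfies $\psi(0)=0$ and $\int\psi'^2\le c/2$.

The operator $-d^2/dx^2+x$ on $(0,\infty)$, with a Dirichlet condition at 0, has lowest eigenvalue $\zeta$ and ground state $\mathrm{Ai}(x-\zeta)$. Applying this to $t^{-1/2}\psi(x/t)$ gives $c/(2t^2)+t\,\mathbb EZ\ge\zeta$ for all $t>0$. Minimizing over $t$ yields $c(\mathbb EZ)^2\ge(2\zeta/3)^3$, which proves (a).

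Equality holds for the rescaled ground states. These can be approximated by smooth nonnegative functions of compact support, which proves (b). ∎

## 4 Queue-length feedback

In this section $S$ is exponential. Subsections 4.1 and 4.2 establish the two sides of the optimal trade-off. Subsection 4.3 derives the heavy-traffic behavior, and Subsection 4.4 the threshold for vanishing waiting.

For a probability distribution $\nu$ on $\{0,1,\dots\}$ with mean $\bar\nu$, define $\pi$ by $\pi_0=1-\lambda$ and $\pi_{q+1}=\lambda\nu_q$. These are the balance relations between the queue length seen by an arriving job and the time-average queue length. Put
$$F(\lambda,b)=\inf\{\bar\nu:\ D(\nu\|\pi)\le b\}.$$
Relative entropy is jointly convex and vanishes for a geometric $\nu$. Thus $F(\lambda,\cdot)$ is convex and finite on $[0,\infty)$, and continuous on $(0,\infty)$.

**Theorem 1 (Optimal trade-off).** *For all $\lambda<1$, $b>0$ and $N\ge1$,*
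$$W_N^*(\lambda,b)\ge F\bigl(\lambda,\,b+\log(1/\lambda)\bigr)\qquad\text{and}\qquad W^*(\lambda,b)\le F(\lambda,b).$$

Let $\varphi(x,y)=x\log(x/y)-x+y$, with $\varphi(0,y)=y$ and $\varphi(x,0)=\infty$ for $x>0$. This function is nonnegative, lower semicontinuous, jointly convex and positively homogeneous. With the convention $\nu_{-1}=s$, define
$$\mathcal J(\nu)=\sum_{q\ge0}\varphi(\nu_q,\nu_{q-1}).$$
Since $\pi_q=\lambda\nu_{q-1}$ and $\sum_{q\ge0}(\nu_q-\nu_{q-1})=-s$, we have
$$D(\nu\|\pi)=\mathcal J(\nu)-s+\log(1/\lambda)\le\mathcal J(\nu).\tag{1}$$

### 4.1 Information balance

**Proposition 1 (Lower bound for all policies).** *For every policy with overhead at most $b$ and mean waiting time $W<\infty$, there is a distribution $\nu$ with $\bar\nu\le W$ and $\mathcal J(\nu)\le b+s$.*

*Proof.* Let $p_t$ be the conditional law of the vector $Q(t)$ given $\mathcal F_t$, and let $H_t$ be its entropy. Then $H_0=0$ and $H_{a_n}\le N\log(n+1)$. The entropy can change in three ways.

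*Answers.* By (I1), the answers at an arrival lower the entropy, in expectation, by at most $\log2$ times their expected number.

*Assignments.* The destination of a job is determined by the answers. An assignment therefore translates $p_t$ and leaves $H_t$ unchanged.

*Service.* Between arrivals $\mathcal F_t$ is constant. The answers depend only on past departures and service is memoryless, so
$$\frac d{dt}p_t(q)=\sum_i\bigl[p_t(q+e_i)-\mathbf 1\{q_i\ge1\}\,p_t(q)\bigr].$$
In the interior of such an interval the support of $p_t$ is finite, constant and closed under lowering coordinates. Hence $H_t$ is differentiable there, continuous up to the endpoints, and
$$\frac{dH_t}{dt}=\sum_i\sum_{q:\,q_i\ge1}p_t(q)\log\frac{p_t(q)}{p_t(q-e_i)}=\sum_i\Bigl[\sum_{q:\,q_i\ge1}\varphi\bigl(p_t(q),p_t(q-e_i)\bigr)-\mathbb P(Q_i(t)=0\mid\mathcal F_t)\Bigr].$$

Define the probability distribution
$$\pi^n_k=\frac\lambda n\,\mathbb E\int_0^{a_n}\sum_i\mathbf 1\{Q_i(t)=k\}\,dt .$$
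By convexity and homogeneity, a sum or integral of values of $\varphi$ is at least $\varphi$ of the summed arguments. We apply this to the sum over the coordinates other than $i$, to the sum over $i$, to the time integral and to the expectation. Combining the three effects gives
$$\log2\cdot\mathbb EB_n+N\log(n+1)\ge\frac n\lambda\Bigl[\sum_{k\ge1}\varphi(\pi^n_k,\pi^n_{k-1})-\pi^n_0\Bigr].$$

By Lemma 1, $\pi_0^n\to1-\lambda$. Moreover $\sum_k(k-1)^+\pi_k^n\le\frac\lambda n\sum_{j\le n}\mathbb EW_j$, so the sequence $\pi^n$ is tight. Let $\pi$ be a limit point and put $\nu_q=\pi_{q+1}/\lambda$. Fatou's lemma gives $\bar\nu\le W$ and $b\ge\mathcal J(\nu)-s$. ∎

#### 4.1.1 Interpretation

The term $\mathcal J(\nu)$ bounds from below the entropy that service completions create per job. The term $s$ accounts for the entropy destroyed when queues empty. The remainder must be removed by feedback. Memory allows the dispatcher to track $p_t$, but it cannot reduce the entropy production below the value computed from the average distribution, because that production is convex in $p_t$.

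### 4.2 Token schemes

We now make Algorithm 1 precise. A *plan* consists of a slot length $\Delta$, integers $M,K\ge1$, and a process $(X_k,U_k)_{0\le k<M}$ of virtual queue lengths and tokens with
$$X_0=K,\qquad X_{k+1}=(X_k-P_k)^++U_k .$$
The $P_k$ are independent Poisson variables with mean $\Delta$. The token $U_k\in\{0,1\}$ is drawn with a probability that depends only on $k$, $X_k$ and $C_k$, where $C_k$ is a given function of $U_0,\dots,U_{k-1}$. We require $U_k=0$ when $X_k=K$. The token rate, waiting rate and information rate of the plan are
$$\rho=\frac1{M\Delta}\sum_k\mathbb EU_k,\qquad L=\frac1{M\Delta}\sum_k\mathbb E[U_kX_k],\qquad R=\frac1{M\Delta}\sum_kI(X_k;U_k\mid C_k).$$

**Lemma 3.** *If a plan has $\rho>\lambda$, then as $N\to\infty$ there are policies with overhead at most $R/\lambda+o(1)$ and mean waiting time at most $L/\lambda+o(1)$.*

The servers run independent copies of the plan, and the real queues stay below the virtual ones. The details are in Appendix A.

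*Proof of Theorem 1.* The lower bound follows from Proposition 1 and (1).

For the upper bound, take $\nu$ with finite mean and $D(\nu\|\pi)<b$. Since $\mathcal J(\nu)<\infty$, the support of $\nu$ is an initial segment of $\{0,1,\dots\}$. Choose $K$ with $\nu_{K-1}>0$ and $\lambda'\in(\lambda,1)$. Let $\nu'$ be $\nu$ conditioned on $\{0,\dots,K-1\}$, and set
$$\pi'_0=1-\lambda',\qquad\pi'_{q+1}=\lambda'\nu'_q,\qquad r_q=\pi'_{q+1}/\pi'_q\quad(q<K),\qquad r_K=0 .$$
Consider the plan in which $U_k=1$ with probability $\Delta r_{X_k}$ and $C_k$ is constant.

The chain $X_k$ is finite and irreducible. Its transition matrix is $\mathrm{Id}+\Delta\Gamma+O(\Delta^2)$, where $\Gamma$ generates the birth-death process with birth rates $r_q$ and death rate 1. That process has stationary law $\pi'$. If we let $M\to\infty$ and then $\Delta\to0$, the average law of $X_k$ thus tends to $\pi'$. Consequently $\rho\to\lambda'$ and $L\to\lambda'\bar\nu'$.

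Next, $I(X_k;U_k)$ is at most the expected relative entropy of a Bernoulli($\Delta r_{X_k}$) law with respect to a Bernoulli($\Delta\lambda'$) law. This equals $\Delta\,\mathbb E\varphi(r_{X_k},\lambda')+O(\Delta^2)$, so
$$\limsup R\le\sum_q\pi'_q\,\varphi(r_q,\lambda')=\lambda'D(\nu'\|\pi').$$

Now let $\lambda'\downarrow\lambda$ and let $\{0,\dots,K-1\}$ exhaust the support of $\nu$. By (1), $D(\nu'\|\pi')\to D(\nu\|\pi)<b$, and clearly $\bar\nu'\to\bar\nu$. Lemma 3 gives $W^*(\lambda,b)\le\bar\nu$. The continuity of $F(\lambda,\cdot)$ completes the proof. ∎

### 4.3 Performance in heavy traffic

**Theorem 2 (Iterated logarithm).** *For every $\beta>0$ there is a constant $C$ such that, for all $b\ge\beta$ and $\lambda<1$,*
$$\Bigl|\,W^*(\lambda,b)-\Bigl(\log^*\frac1{1-\lambda}-\log^*b\Bigr)^{\!+}\Bigr|\le C .$$

The reason is that a bound on $\varphi(\nu_q,\nu_{q-1})$ is essentially a bound on $\nu_q\log(1/\nu_{q-1})$. Each queue length can therefore be exponentially rarer than the next larger one, but no rarer. The descent must continue until it reaches the idle probability $1-\lambda$. The next two lemmas, proved in Appendix B, make this precise.

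**Lemma 4.** *Let $s\le1$ and $\mathcal J(\nu)\le B$. There is an integer $m\ge\log^*(1/s)-\log^*(8B+8)-1$ with $\sum_q(m-q)^+\nu_q\le1$. In particular, $\bar\nu\ge m-1$.*

**Lemma 5.** *(a) There is an absolute constant $C_0$ such that, if $s\le1$ and $b\ge50$, some $\nu$ has $\mathcal J(\nu)\le b$ and $\bar\nu\le(\log^*(1/s)-\log^*b)^++C_0$.*

*(b) For every $\eta>0$ there is $\delta>0$ such that, if $b\le\delta$ and $s\le\delta\sqrt b$, some $\nu$ has $\mathcal J(\nu)\le b$ and $\bar\nu\le\log^*(1/s)+(\kappa+\eta)/\sqrt b$.*

*Proof of Theorem 2.* Random assignment uses no answers and has mean waiting time $1/s$, which settles the case $\lambda<1/2$. Otherwise $s\le1$, and $\log^*(1/s)$ differs from $\log^*\frac1{1-\lambda}$ by at most 1.

The lower bound follows from Proposition 1 and Lemma 4 with $B=b+1$. For $b\ge50$, the upper bound follows from Theorem 1, (1) and Lemma 5(a). For $\beta\le b<50$, use Lemma 5(b) with $\eta=1$ and budget $\min\{\beta,\delta\}$ when $s$ is small enough, and random assignment otherwise. ∎

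Although the optimum diverges, the convex program captures it with a vanishing additive error.

**Corollary 1.** *For fixed $b>0$, $W^*(\lambda,b)-F(\lambda,b)\to0$ as $\lambda\uparrow1$.*

*Proof.* By convexity, the two bounds in Theorem 1 differ by at most $2\log(1/\lambda)F(\lambda,b/2)/b$. By Lemma 5(b), $F(\lambda,b/2)=O(\log^*(1/s))$. ∎

The policies of Lemma 3 encode the tokens of many servers jointly. For Theorem 2 much less is needed. A *group poll* is a question of the form "does at least one server in the set $A$ have its flag raised?", where each server computes its flag from its own history, the seed and the earlier answers. It amounts to one use of a shared Boolean channel.

**Proposition 2 (Distributed implementation).** *Theorem 2 remains true, with a different constant $C$, if the dispatcher may only use group polls.*

The proof is in Appendix B.3.

### 4.4 Vanishing waiting time

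**Theorem 3 (No-queueing threshold).** *Let $b_0(\lambda)=-\log(1-e^{-s})$. If $b>b_0(\lambda)$, then $W^*(\lambda,b)=0$. If $b<b_0(\lambda)$, then $\inf_NW_N^*(\lambda,b)>0$, and this remains so under workload feedback.*

In the optimal scheme a server stays silent for about $s$ time units after receiving a job. From then on it issues a token at rate $1/(1-e^{-s})$ whenever it is idle. To the dispatcher, the wait for that token then looks exactly like a unit exponential. The proof is in Appendix C.

## 5 Workload feedback

In this section $S$ is general, with variance $\sigma^2>0$ and $\mathbb ES^{2+\epsilon}<\infty$ for some $\epsilon\in(0,1]$. Subsection 5.1 identifies the heavy-traffic trade-off. Subsection 5.2 treats the ultra-low feedback regime for both kinds of feedback.

### 5.1 The heavy-traffic trade-off

Recall $\Phi$ from Subsection 2.2. If $Z$ is exponential with mean $z$, then $I(S;S+Z)=h(S+Z)-h(Z)\le\log(1+1/z)$, because the exponential law maximizes entropy for a given mean. Hence $\Phi(b)\le1/(e^b-1)$. By (I2), $\Phi$ is convex, and so it is continuous on $(0,\infty)$.

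**Theorem 4 (General service requirements).** *Let $b>0$. Then $\widehat W^*(\lambda,b)\le\Phi(b)$ for all $\lambda<1$, and*
$$\lim_{\lambda\uparrow1}\widehat W^*(\lambda,b)=\lim_{\lambda\uparrow1}\ \inf_N\widehat W_N^*(\lambda,b)=\Phi(b).$$

Workloads have an atom at zero, so we blur them before measuring their entropy.

**Proposition 3 (Information balance for workloads).** *For every policy with overhead at most $b$ and mean waiting time $W<\infty$, there is $Z\ge0$ with $\mathbb EZ\le W$ such that*
$$I(S;S+Z-\xi)\le b+\theta s\qquad\text{for all }\theta>0,$$
*where $S,Z,\xi$ are independent and $\xi$ is exponential with rate $\theta$.*

*Proof.* Let $\xi_1,\dots,\xi_N$ be copies of $\xi$, independent of each other and of the system. Put $Y_i(t)=V_i(t)-\xi_i$. We track the differential entropy of the vector $Y(t)$ given $\mathcal F_t$. It is never below its initial value $Nh(\xi)$. By Lemma 1 and the maximum-entropy bound for a given absolute moment, its expectation at time $a_n$ is $O(\log n)$.

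*Answers.* By (I1), these lower the expected entropy by at most $\log2\cdot\mathbb EB_n$ in total.

*Assignments.* Condition on $\mathcal F_{a_j}$, which fixes the destination $i$ of job $j$. The requirement $S_j$ is independent of $\mathcal F_{a_j}$ and of the current vector $Y$. The entropy therefore increases by
$$h(Y+S_je_i)-h(Y)=I(S_j;Y+S_je_i)\ge I(S_j;S_j+W_j-\xi_i).$$
By (I2), the expected total increase is at least $nI(S;S+Z_n-\xi)$, where $Z_n$ has law $\frac1n\sum_{j\le n}\mathbb P(W_j\in\cdot)$.

*Service.* Between two arrivals, $Y$ is translated by a known vector and then increased by the vector $\Lambda\ge0$ of idle times. Ignore the translation and write $Y'=Y+\Lambda$. The conditional density $f$ of $Y'$ is a mixture of translates of the density of $-(\xi_1,\dots,\xi_N)$. Hence $f(y-z)\ge e^{-\theta\sum_iz_i}f(y)$ for all $z\ge0$. Gibbs' inequality now gives
$$h(Y)\le-\mathbb E\log f(Y'-\Lambda)\le h(Y')+\theta\,\mathbb E\sum_i\Lambda_i .$$
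By Lemma 1, the expected total decrease due to service is at most $\theta sn+O(\sqrt n)$.

Adding the three effects gives $\limsup_nI(S;S+Z_n-\xi)\le b+\theta s$. The sequence $Z_n$ is tight and does not depend on $\theta$. By (I2), any weak limit point $Z$ has the required properties. ∎

For the upper bound, fix $Z\ge0$ with finite mean and $I(S;S+Z)<b$. Divide the servers into $m$ groups of size $\lfloor N/m\rfloor$, and allocate the jobs to the groups cyclically.

**Algorithm 2 (Compressed workload estimates).** *For each server $i$ the dispatcher keeps an estimate $A_i$, initially 0, of the time at which that server becomes idle. The server keeps an offset $Z_i$, initially an independent copy of $Z$. Job $j$ is sent to the server $i$ with the smallest estimate in its group. A pair $(T_j,Z_i')$ is then drawn from the conditional law of $(S,Z)$ given $S+Z=S_j+Z_i$, and we update*
$$A_i\leftarrow\max\{A_i,a_j\}+T_j,\qquad Z_i\leftarrow Z_i' .$$
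*The values $T_j$ of each batch of $m$ consecutive jobs are generated and conveyed jointly by (I4), at the first arrival of the next batch.*

*Proof of Theorem 4.* A batch visits each group once, so every $T_j$ arrives before it is needed. Since $T_j+Z_i'=S_j+Z_i$, induction shows that server $i$ finishes its assigned jobs by time $A_i+Z_i$. In terms of the values before the update,
$$W_j\le(A_i-a_j)^++Z_i .$$

We claim that, given the arrival process and all the values $T_j$ conveyed so far, the offsets are independent copies of $Z$. Suppose this holds at the start of a batch. The $m$ selected servers are distinct and are determined by the conditioning. The sums $S_j+Z_i$ are therefore independent copies of $S+Z$, and the pairs $(T_j,Z_i')$ are independent copies of $(S,Z)$. This proves the claim by induction. It also shows that the $T_j$ are independent copies of $S$, independent of the arrivals.

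By (I4), the overhead is at most $I(S;S+Z)+O(\log m/m)$. We fix $m$ so that this is below $b$.

Within a group, the terms $(A_i-a_j)^+$ are the waiting times in an initially empty FCFS queue with $\lfloor N/m\rfloor$ servers, Erlang interarrival times and service times $T_j$. Their means are bounded by the stationary mean [3, Chapter XII]. Li and Goldberg [18] prove that the stationary mean number of waiting jobs in a GI/GI/$n$ queue with load $\rho$ is at most $c/(1-\rho)$. The constant $c$ depends only on $\epsilon$, the normalized second moment of the interarrival time and the normalized $(2+\epsilon)$-th moment of the service time. By Little's law, the mean of $(A_i-a_j)^+$ is thus $O(1/N)$. Hence $\widehat W^*(\lambda,b)\le\mathbb EZ$, and the continuity of $\Phi$ gives $\widehat W^*(\lambda,b)\le\Phi(b)$.

For the converse, take $\lambda\uparrow1$, arbitrary values of $N$, and policies with overhead at most $b$ whose mean waiting times tend to some $w<\infty$. Apply Proposition 3 with $\theta=s^{-1/2}$. Along a subsequence, the variables $Z-\xi$ converge weakly to some $Z_\infty\ge0$ with $\mathbb EZ_\infty\le w$. By (I2), $I(S;S+Z_\infty)\le b$, so $w\ge\Phi(b)$. ∎

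### 5.2 The ultra-low feedback regime

**Theorem 5 (Square-root law).** *Let $b\to0$ and $(1-\lambda)^2/b\to0$.*

*(a) Under workload feedback, $\widehat W^*(\lambda,b)=(\kappa\sigma+o(1))/\sqrt b$.*

*(b) Under queue-length feedback with exponential service requirements,*
$$W^*(\lambda,b)=\log^*\frac1{1-\lambda}+\frac{\kappa+o(1)}{\sqrt b}.$$

In this regime waiting times are large, and the information needed per job is approximately $\sigma^2/2$ times the Fisher information of the waiting time distribution. Lemma 2 minimizes the mean under this constraint. The proof is in Appendix D.

The condition on $b$ is natural. When $b$ is of order $(1-\lambda)^2$, the value $1/\sqrt b$ has the same order as the waiting time under random assignment.

## 6 Conclusions

We have measured the feedback of load balancing policies in bits, and derived lower bounds for all policies together with schemes that attain them. Any positive number of bits per job reduces the heavy-traffic waiting time to an iterated logarithm, and this is optimal. A finite and explicit number of bits per job removes waiting altogether, however large the system is. For general service requirements with workload feedback, the heavy-traffic trade-off is a minimization over a single distribution.

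Several questions remain open. At a fixed load and below the threshold $b_0(\lambda)$, Theorem 1 leaves a gap of $\log(1/\lambda)$ nats. Theorem 5 does not cover the window where $b$ is of order $(1-\lambda)^2$. For non-exponential service requirements our lower bounds also apply to queue-length feedback, but the matching scheme uses workloads. Finally, the sharp constants rely on joint encoding, and we count only the information that reaches the dispatcher. For group polls we have determined the optimum only up to the additive constant in Theorem 2.

## A Proof of Lemma 3

*The policy.* While a server is idle, it extends its departure process by an auxiliary Poisson process taken from the seed. This gives independent unit-rate Poisson clocks, independent of the arrivals, whose ticks are departures whenever the server is busy.

Set one server aside as a spare, and form $M$ groups of $G=\lfloor(N-1)/M\rfloor$ regular servers. Each regular server runs independent copies of the plan one after another, with $P_k$ the number of ticks of its clock in the slot. The virtual queue is reset to $K$ at the start of each copy. Group $g$ starts at slot $g$ of the plan, $0\le g<M$, with the earlier slots sampled from the seed. In every slot, each position of the plan is therefore occupied by exactly $G$ servers.

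An arriving job uses any remaining token of the current slot. If none is left, the job goes to the spare server.

*Overhead.* The dispatcher knows the vector $C$ of the values $C_k$ of the regular servers. Given $C$, their pairs $(X_k,U_k)$ are independent. In each slot we generate and convey the token vector by (I4), applied conditionally on $C$ and with fresh common randomness. This produces the prescribed joint law, at an expected cost of $GM\Delta R+O(\log N)$ nats per slot.

The virtual processes and these messages are independent of the arrivals. The expected number of slots that start before $a_n$ is at most $n/(\lambda N\Delta)+1$. The overhead is thus at most $R/\lambda+O(\log N/N)$.

*Regular servers.* By memorylessness, the mean waiting time of a job equals the mean number of jobs it finds. A regular server receives at most $U_k$ jobs in a slot. By induction, its real queue length at the start of the slot is at most $X_k$. The jobs assigned to it in that slot therefore find at most $U_kX_k$ jobs in total. The regular servers contribute at most $L/\lambda$ to the mean waiting time.

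*The spare server.* Let $O_k$ be the number of jobs sent to the spare server in the $k$-th slot of the system, and let $P'_k$ be the number of ticks of its clock. The number of tokens in a slot is a sum of independent Bernoulli variables with total mean $(\rho+o(1))N\Delta$. The number of arrivals is Poisson with mean $\lambda N\Delta$. Since $\rho>\lambda$, Chernoff bounds give $\mathbb EO_k^2\to0$. The $O_k$ are identically distributed, and $O_k$ is independent of $(O_l,P_l')_{l\le k-M}$.

The spare queue at the start of slot $k$ is at most $Y_k$, where $Y_0=0$ and $Y_{k+1}=(Y_k-P'_k)^++O_k$. Unrolling the recursion,
$$Y_{k+1}=O_k+\max_{1\le j\le k+1}\sum_{l=j}^k(O_{l-1}-P'_l).$$
Split the sum according to $l$ modulo $M$. Each class is a random walk whose increments have mean $-\Delta+o(1)$ and variance $\Delta+o(1)$. By Kingman's bound, the expected maximum of such a walk is at most the variance divided by twice the absolute mean. Hence $\mathbb EY_k\le M+1$ for large $N$, uniformly in $k$.

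The jobs sent to the spare server in slot $k$ find in total at most
$$O_k(Y_k+O_k)\le O_k\,(Y_{k-M+1}+O_{k-M+1}+\dots+O_k)$$
jobs, where terms with negative indices are zero. The mean of this is at most $(M+1)\mathbb EO_k+M\,\mathbb EO_k^2=o(1)$. The first $n$ jobs arrive within $2n/(\lambda N\Delta)+1$ slots, except on an event whose probability is exponentially small in $n$. On that event they find at most $n^2$ jobs in total. The spare server therefore contributes $o(1)$ to the mean waiting time. ∎

## B Proofs of Section 4.3

### B.1 Proof of Lemma 4

Put $c=B+1$, $L_0=1/s$ and $L_{j+1}=\log L_j$. Let $m\ge0$ be the first index with $L_{m+1}<8c$. Then $\log^*(1/s)\le m+1+\log^*(8c)$.

Since $x-x\log x\le1$ on $[0,1]$, the inequality $\varphi(\nu_q,\nu_{q-1})\le B$ implies $\nu_q\log(1/\nu_{q-1})\le c$. We claim that $\nu_q\le2c/L_{q+1}$ for $-1\le q\le m-1$. This is clear for $q=-1$. If it holds for $q-1$, with $0\le q\le m-1$, then
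$$\log(1/\nu_{q-1})\ge L_{q+1}-\log(2c)\ge L_{q+1}/2,$$
because $L_{q+1}\ge8c$. The claim for $q$ follows.

Since $e^x\ge2x$, we have $L_{m-j}\ge2^j\cdot8c$ for $0\le j<m$. Hence $\nu_{m-1-j}\le2^{-j}/4$, and
$$\sum_q(m-q)^+\nu_q\le\tfrac14\sum_{j\ge0}(j+1)2^{-j}=1 .\qquad∎$$

### B.2 Proof of Lemma 5

*A ramp from $s$ to $u$.* Let $s<u\le10^{-10}$. Define $t_0=u$ and $t_{j+1}=t_j\exp(-t_j^{-1/10})$, and let $k$ be the last index with $t_k>s$. The *ramp* is the increasing sequence $t_k,\dots,t_0$.

We have $t_{j+1}\le e^{-10}t_j$, so the ramp has total mass at most $2u$. For $y\le x$ we have $\varphi(x,y)\le x\log(x/y)$. The step up to $t_j$, from $t_{j+1}$ or from $s$, thus contributes at most $t_j^{9/10}$ to $\mathcal J$. The whole ramp contributes at most $2u^{9/10}$.

The numbers $z_j=t_j^{-1/10}/10$ satisfy $z_0\ge1$, $z_{j+1}=z_je^{z_j}\ge e^{z_j}$ and $z_k\le1/s$. Therefore
$$k\le\log^*(1/s)-\log^*(1/u)+C_1\tag{2}$$
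for an absolute constant $C_1$.

*Part (a).* Take $u=e^{-b/2}$. If $s\ge u$, the point mass at 0 has $\mathcal J=\log(1/s)+s\le b$. Otherwise let $\nu$ consist of the ramp, followed by one level that carries all the remaining mass. Then $\mathcal J(\nu)\le2u^{9/10}+b/2+1\le b$ and $\bar\nu\le k+1$. The claim follows from (2).

*Part (b).* It suffices to treat sequences with $b\to0$ and $s/\sqrt b\to0$. Take $\psi$ from Lemma 2(b). Put $\ell=b^{-1/2}$ and $u=\max\{s,\ell^{-5/2}\}$, so that $u\ell\to0$. Define
$$\psi_\ell(x)=c\,\psi(x)+\sqrt{u\ell}\,e^{-x},\qquad\alpha_q=\ell^{-1/2}\psi_\ell(q/\ell)\quad(q\ge0).$$
Note that $\alpha_0^2=u$. If $s=u$, let $\nu=(\alpha_0^2,\alpha_1^2,\dots)$. If $s<u$, let $\nu$ be the ramp from $s$ to $u$, followed by $\alpha_1^2,\alpha_2^2,\dots$. In both cases we can choose $c=1+o(1)$ so that the total mass is 1.

When $q/\ell$ lies in a bounded interval containing the support of $\psi$, the increments of $\alpha_q$ are $O(\ell^{-3/2})$, while $\alpha_q$ is at least a constant times $\ell^{-5/4}$. Beyond that interval, $\alpha_q/\alpha_{q-1}=e^{-1/\ell}$. Thus $\alpha_q/\alpha_{q-1}\to1$ uniformly in $q$. Since $\varphi(x^2,y^2)\sim2(x-y)^2$ as $x/y\to1$,
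$$\sum_{q\ge1}\varphi(\alpha_q^2,\alpha_{q-1}^2)\le(2+o(1))\,\ell^{-2}\int\psi_\ell'^2=\Bigl(2\int\psi'^2+o(1)\Bigr)b .$$
A ramp is present only when $u=\ell^{-5/2}$, and it then adds $O(\ell^{-9/4})=o(b)$. Hence $\mathcal J(\nu)\le b$ eventually. Finally, by (2),
$$\bar\nu\le\log^*(1/s)+C_1+\ell\Bigl(\int x\psi^2+o(1)\Bigr).\qquad∎$$

### B.3 Proof of Proposition 2

Only the upper bound needs proof, and we may assume $\lambda\ge1/2$. We use the plan from the proof of Theorem 1 and the policy of Appendix A, but convey the tokens differently.

In each slot the seed gives every regular server an independent threshold $\tau$, uniform on $(0,1/\Delta)$. The server issues a token if $\tau\le r_X$, where $X$ is its virtual queue length. Fix an integer $k\ge1$. The dispatcher knows the thresholds and forms blocks as follows.

- Servers with $\tau\le1$ are put in blocks of size $2^k$. They raise their flag if they have no token.
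- For each $j\ge0$ with $2^j<\max_qr_q$, servers with $2^j<\tau\le2^{j+1}$ are put in blocks of size $2^{k+2j}$. They raise their flag if they have a token.

The remaining servers have no token. Each block is polled. After a positive answer, one flagged server is located by bisection and removed, and the block is polled again. A block of size at most $2^d$ thus takes one poll, plus at most $d+1$ for each flagged server. Incomplete blocks add $O(1)$ polls per slot.

Let $N\to\infty$, $M\to\infty$ and $\Delta\to0$, in that order, and let $r=r_X$ with $X$ distributed as $\pi'$. The number of polls per server per unit time is asymptotically at most
$$3\cdot2^{-k}+(k+1)\,\mathbb E|r-1|+2\,\mathbb E\Bigl[\mathbf 1\{r>1\}\int_1^r\log_2\tau\,d\tau\Bigr].$$
The last term is at most $2y/\log2$, where $y=\mathbb E\varphi(r,1)=\sum_q\varphi(\pi'_{q+1},\pi'_q)$. The inequality $\varphi(v,w)\ge(\sqrt v-\sqrt w)^2$ and Cauchy–Schwarz give $\mathbb E|r-1|=\sum_q|\pi'_{q+1}-\pi'_q|\le2\sqrt y$.

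As $\nu'\to\nu$ and $\lambda'\downarrow\lambda$, we have $y\to\lambda\mathcal J(\nu)$. A mean waiting time arbitrarily close to $\bar\nu$ is therefore achievable with any overhead above $\gamma(\mathcal J(\nu))$, where
$$\gamma(y)=4y+2\inf_{k\ge1}\bigl[3\cdot2^{-k}+2(k+1)\sqrt y\,\bigr].$$
This function is nondecreasing, tends to 0 as $y\downarrow0$, and is $O(1+y)$. Hence there is $c>0$, depending on $\beta$, with $\gamma(cb)<b$ for all $b\ge\beta$. Now repeat the proof of Theorem 2 with budget $cb$ in Lemma 5, and note that $\log^*(cb)=\log^*b+O(1)$. ∎

## C Proof of Theorem 3

*Achievability.* Take $K=1$ and an integer $d\ge1$, and put $x=e^{-d\Delta}$ and $p=1-e^{-\Delta}$. After each token, and at the start of the plan, no token is issued for $d$ slots. In each later slot, up to the next token, a token is issued with probability $p/(1-x)$ if $X_k=0$. Let $C_k$ be the number of slots since the last token, or since the start if there has been none. Clearly $L=0$.

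In the first eligible slot, $X_k=1$ with probability $x$. Whenever this is so, a token is issued with probability $p$. Given that none is issued, the next virtual queue length equals 1 with probability $xe^{-\Delta}/(1-p)=x$. The tokens therefore form a renewal process with mean cycle length $\Delta(d+1/p)$, and a cycle contains $1/p$ eligible slots on average. With $H_2$ the binary entropy function, each eligible slot carries information
$$H_2(p)-(1-x)H_2\bigl(p/(1-x)\bigr).$$

Let $M\to\infty$, and then $\Delta\to0$ with $d\Delta\to s'\in(0,s)$. By the renewal theorem,
$$\rho\to\frac1{1+s'}>\lambda,\qquad R\to\frac{-\log(1-e^{-s'})}{1+s'} .$$
As $s'\uparrow s$, the limit of $R/\lambda$ tends to $b_0(\lambda)$. Lemma 3 completes this part.

*Converse.* The argument adapts Gallager's rate-distortion bound [8] so that a small amount of waiting is allowed. Consider the first $n$ jobs, under workload feedback and with $W<\infty$. Let $T_j$ be the time from $a_j$ until the next of these jobs is sent to the same server, or until $a_n$ if there is none. Then
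$$\sum_jT_j\le Na_n,\qquad\sum_j(S_j-T_j)^+\le\sum_jW_j+\sum_iV_i(a_n).\tag{3}$$
Given $\mathcal G$, the $S_j$ are independent and the $T_j$ are functions of the answers. By (I1),
$$\log2\cdot\mathbb EB_n\ge\sum_jI(S_j;T_j\mid\mathcal G).$$

Put $\mu=1/(1-e^{-s})$, so that $\mu-1=\mu e^{-s}=1/(e^s-1)$. For $A>\mu-1$ define
$$f(y,t)=\log\mu-s+\mu\max\{y,s\}-(\mu-1)t-A(y-t)^+ .$$
For $t\ge s$, direct integration gives $\int_0^te^{f(y,t)-y}dy=1$. For $t<s$ this integral equals $\mu(1-e^{-t})e^{(\mu-1)(s-t)}$, which increases to 1 as $t\uparrow s$. Using $\max\{y,s\}\le y+s$ and $(\mu-1)s\le1$, we also have
$$\int_t^\infty e^{f(y,t)-y}dy\le\frac{e\mu}{A-\mu+1}.$$

Now apply (I3) conditionally on $\mathcal G$, and use (3), Lemma 1 and $\mathbb E\max\{S,s\}=s+e^{-s}$. For a policy with overhead at most $b$ this gives
$$b\ge\log\mu-s+\mu(s+e^{-s})-(\mu-1)(1+s)-AW-\frac{e\mu}{A-\mu+1}=b_0(\lambda)-AW-\frac{e\mu}{A-\mu+1}.$$
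If $b<b_0(\lambda)$, a large value of $A$ yields a positive lower bound on $W$ that does not depend on $N$. ∎

## D Proof of Theorem 5

Note that $s/\sqrt b\to0$.

*Lower bound in (a).* Take policies for which $\sqrt b\,W\to w<\infty$. Apply Proposition 3 with $\theta=b^{3/4}s^{-1/2}$, so that $\theta/\sqrt b\to\infty$ and $\theta s=o(b)$. Put $Y=Z-\xi$. Along a subsequence, $\sqrt b\,Y$ converges weakly to some $Z_\infty\ge0$ with $\mathbb EZ_\infty\le w$.

Fix $g\in C_c^\infty(\mathbb R)$ and $A>0$, and put $T=\min\{S,A\}-\mathbb E\min\{S,A\}$. Apply (I3) to the pair $(S,S+Y)$ with the test function $T\sqrt b\,g(\sqrt b\,(S+Y))$. The variable $T$ is bounded, centered and independent of $Y$. Taylor expansion of both terms in (I3) therefore gives
$$(1+o(1))\,b\ge I(S;S+Y)\ge b\Bigl(\mathbb E[TS]\,\mathbb Eg'(Z_\infty)-\tfrac12\mathbb E[T^2]\,\mathbb Eg(Z_\infty)^2+o(1)\Bigr).$$
As $A\to\infty$, both $\mathbb E[TS]$ and $\mathbb E[T^2]$ tend to $\sigma^2$. Lemma 2(a) with $c=\sigma^{-2}$ yields $w\ge\kappa\sigma$.

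*Upper bound in (a).* Take $\psi$ from Lemma 2(b), and let $Z_0$ have density $p=\psi^2$. Put $\ell=\sigma/\sqrt b$ and $U=(S-1)/\ell$. Then
$$I(S;S+\ell Z_0)=h(Z_0+U)-h(Z_0).$$
Since $p$ is smooth with compact support, the density of $Z_0+U$ has the form $f=p+\frac{\sigma^2}{2\ell^2}p''+\chi$, with
$$\int(1+|z|)\,|\chi(z)|\,dz=O\bigl(\mathbb E\min\{|U|^3,U^2\}\bigr)=O(\ell^{-2-\epsilon}).$$

Let $r(z)=(1-\ell^{-3})p(z)+\ell^{-3}e^{-|z|}/2$, so that $|\log r(z)|\le O(\log\ell)+|z|$. Gibbs' inequality and an integration by parts give
$$h(Z_0+U)\le-\int f\log r\le h(Z_0)+O(\ell^{-3})+\frac{\sigma^2}{2\ell^2}\int\frac{p'r'}r+O(\ell^{-2-\epsilon}\log\ell).$$
The last integrand is at most $4\psi'^2+|p'|$ in absolute value, so its integral tends to $4\int\psi'^2$. Hence $I(S;S+\ell Z_0)\le(2\int\psi'^2+o(1))\,b$, which is at most $b$ for small $b$. It follows that $\Phi(b)\le(\kappa+\eta)\sigma/\sqrt b$, and Theorem 4 gives the upper bound.

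*Part (b).* The upper bound follows from Theorem 1, (1) and Lemma 5(b).

For the lower bound, by passing to subsequences we may assume that $s/b$ either stays away from 0 or tends to 0. In the first case $\log^*(1/s)=o(1/\sqrt b)$. The lower bound in (a) with $\sigma=1$ then suffices, because queue-length feedback is a special case of workload feedback.

In the second case, take $\nu$ from Proposition 1 and $m=\log^*(1/s)-O(1)$ or larger from Lemma 4. Let $Q$ have law $\nu$, and put $Z_b=\sqrt b\,(Q-m)$. The negative part of $Z_b$ has mean at most $\sqrt b$. We must show that $\liminf\mathbb EZ_b\ge\kappa$. We may thus assume that $\mathbb EZ_b\to w<\infty$ and that $Z_b$ converges weakly to some $Z_\infty\ge0$, with $\mathbb EZ_\infty\le w$.

For $g\in C_c^\infty(\mathbb R)$ put $u_q=-\sqrt b\,g(\sqrt b\,(q-m))$. The inequality $\varphi(x,y)\ge xu-y(e^u-1)$, valid for all real $u$, gives
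$$b+s\ge\mathcal J(\nu)\ge\mathbb E\bigl[u_Q-e^{u_{Q+1}}+1\bigr]-s(e^{u_0}-1)=b\,\mathbb E\bigl[g'(Z_\infty)-\tfrac12g(Z_\infty)^2\bigr]+o(b).$$
Since $s=o(b)$, Lemma 2(a) with $c=1$ yields $w\ge\kappa$. ∎

## References

[1] N. Alon, O. Gurel-Gurevich and E. Lubetzky. Choice-memory tradeoff in allocations. *Ann. Appl. Probab.* 20 (2010).

[2] V. Anantharam and S. Verdú. Bits through queues. *IEEE Trans. Inf. Theory* 42 (1996).

[3] S. Asmussen. *Applied Probability and Queues*, 2nd edition. Springer, 2003.

[4] E. U. Atay, V. Chandrasekaran and V. Kostina. Rate-cost tradeoffs in nonlinear control. arXiv:2604.20369 (2026).

[5] M. van der Boor, S. Borst and J. van Leeuwaarden. Hyper-scalable JSQ with sparse feedback. *Proc. ACM Meas. Anal. Comput. Syst.* 3 (2019).

[6] M. van der Boor, S. Borst and J. van Leeuwaarden. Optimal hyper-scalable load balancing with a strict queue limit. *Perform. Eval.* (2021). arXiv:2012.08357.

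[7] M. van der Boor, M. Zubeldia and S. Borst. Zero-wait load balancing with sparse messaging. *Oper. Res. Lett.* 48 (2020).

[8] R. G. Gallager. Basic limits on protocol information in data communication networks. *IEEE Trans. Inf. Theory* 22 (1976).

[9] D. Gamarnik, J. N. Tsitsiklis and M. Zubeldia. Delay, memory, and messaging tradeoffs in distributed service systems. *Stoch. Syst.* 8 (2018).

[10] D. Gamarnik, J. N. Tsitsiklis and M. Zubeldia. A lower bound on the queueing delay in resource constrained load balancing. *Ann. Appl. Probab.* 30 (2020).

[11] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan. The communication complexity of correlation. *IEEE Trans. Inf. Theory* 56 (2010).

[12] J. F. Hayes. An adaptive technique for local distribution. *IEEE Trans. Commun.* 26 (1978).

[13] Y. Hong, Q. Xie, Y. Chen and W. Wang. Restless bandits with average reward: breaking the uniform global attractor assumption. *NeurIPS* (2023).

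[14] P. J. Huber. *Robust Statistics*. Wiley, 1981.

[15] V. Kostina and B. Hassibi. Rate-cost tradeoffs in control. *IEEE Trans. Autom. Control* 64 (2019).

[16] C. Lenzen and R. Wattenhofer. Tight bounds for parallel randomized load balancing. *STOC* (2011).

[17] C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. *IEEE Trans. Inf. Theory* 64 (2018). arXiv:1701.02827.

[18] Y. Li and D. A. Goldberg. Simple and explicit bounds for multi-server queues with $1/(1-\rho)$ scaling. arXiv:1706.04628.

[19] D. Los and T. Sauerwald. Balanced allocations with incomplete information: the power of two queries. *ITCS* (2022).

[20] Y. Lu, Q. Xie, G. Kliot, A. Geller, J. R. Larus and A. Greenberg. Join-Idle-Queue: a novel load balancing algorithm for dynamically scalable web services. *Perform. Eval.* 68 (2011).

[21] G. Mendelson and X. Kuang. Load balancing using sparse communication. *Oper. Res.*, doi:10.1287/opre.2022.0359. arXiv:2206.02410.

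[22] M. Mitzenmacher. The power of two choices in randomized load balancing. *IEEE Trans. Parallel Distrib. Syst.* 12 (2001).

[23] Y. Polyanskiy and Y. Wu. *Information Theory: From Coding to Learning*. Cambridge University Press, 2025.

[24] V. V. Prelov and E. C. van der Meulen. An asymptotic expression for the information and capacity of a multidimensional channel with weak input signals. *IEEE Trans. Inf. Theory* 39 (1993).

[25] A. L. Stolyar. Pull-based load distribution in large-scale heterogeneous service systems. *Queueing Syst.* 80 (2015).

[26] S. Tatikonda, A. Sahai and S. Mitter. Stochastic linear control over a communication channel. *IEEE Trans. Autom. Control* 49 (2004).

[27] N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. *Probl. Peredachi Inf.* 32 (1996).

[28] W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766 (2026).
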